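\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\newcommand{\claim}[1]{\medskip\noindent\emph{#1}\par\smallskip}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{A shorter proof that the square of a planar cubic graph is $7$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a shorter proof of the theorem of Thomassen, and of Hartke, Jahanbekam and Thomas, that every planar graph of maximum degree at most $3$ has a $7$-colorable square. The proof uses the Four Color Theorem and no further computation.
\end{abstract}

\section{Introduction}

Wegner~\cite{w} conjectured in 1977 that seven colors suffice for the square of a planar graph of maximum degree at most $3$. Six do not: subdividing an edge between the two triangles of the prism gives a graph with seven vertices and diameter $2$. We know of two proofs of the conjecture. Hartke, Jahanbekam and Thomas~\cite{hjt} use discharging and check $31$ configurations by computer. Thomassen~\cite{t} splits the vertices into a blue part, which receives three colors, and a red part, which receives four by the Four Color Theorem. His induction has more than thirty cases and subcases, nested eight deep.

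We keep Thomassen's plan and replace his induction by one with six cases, one of which has three subcases. Two lemmas make this possible. The first derives the coloring of the blue part from rules for merging faces, so the induction never handles the three colors and needs no Kempe chains. The second colors the red part even when its square has crossings of a certain kind. We may therefore allow the ``dangerous cycles'' whose exclusion takes up much of~\cite{t}.

Several other ideas are also Thomassen's: the role of red facial paths with four vertices, growing red paths by alternate left and right turns, starting at two short adjacent faces, and the reduction of $3$-edge-cuts. Our treatment of smaller cuts follows~\cite{hjt}. Rule $(m_2)$ below is a dual form of the contraction of $2$-cycles in the theory of group connectivity~\cite{jlpt}.

A decomposition conjecture proposed in~\cite{t} as a route to a short proof was refuted in~\cite{bk}. For a simplified proof that eight colors suffice see~\cite{efk}, and for a survey see~\cite{c}.

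\section{Terminology and notation}

The \emph{square} $G^2$ joins two vertices when their distance in $G$ is $1$ or $2$. Thus a coloring is proper in $G^2$ if and only if no color is repeated in a closed neighborhood of $G$. A \emph{$k$-path} has $k$ vertices.

In Sections 3 and 4, $G$ is a $3$-connected cubic graph drawn on the sphere. We identify a face with its boundary, which is an induced cycle. Two faces are disjoint or meet in exactly one edge, and each $3$-path lies on exactly one face. A path or walk is \emph{facial} if it follows a face.

Vertices will be red, blue or uncolored. The \emph{red square} is the subgraph of $G^2$ induced by the red vertices. A \emph{blue coloring} of a spanning subgraph $H$ of $G$ gives the blue vertices colors $1,2,3$, properly in $H^2$.

We use two published theorems. The Four Color Theorem~\cite{rsst} says that every loopless planar graph is $4$-colorable. Wernicke's theorem~\cite{we}, in dual form, says that if all faces of a $3$-connected cubic plane graph have length at least $5$, then some $5$-face shares an edge with a face of length $5$ or $6$.

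\section{Coloring the two parts of a decomposition}

We start with the blue part. Suppose the faces of $G$ are partitioned into \emph{classes}. For distinct classes $X,Y$, an \emph{$XY$-hinge} is a red vertex whose three faces belong to $X\cup Y$, with at least one in each class. We may \emph{merge} $X$ and $Y$ into one class in any of the following situations.

\begin{itemize}
\item[$(m_1)$] An edge with two red ends lies between a face in $X$ and a face in $Y$.
\item[$(m_2)$] There are two $XY$-hinges.
\item[$(m_3)$] A face in $Y$ has consecutive vertices $q,x,v,b$ (possibly $b=q$), where $q$ is an $XY$-hinge, $v$ is red, and the other faces at $qx$ and $vb$ are in $X$.
\item[$(m_4)$] A triangle in $Y$ has a red vertex whose other two faces are in $X$.
\end{itemize}

A merge remains valid if more vertices become red. When we prescribe a merge of two classes that already coincide, it is to be skipped.

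\begin{lemma}\label{blue}
Let every vertex of $G$ be red or blue, and let every blue vertex have a red neighbor. Obtain $H$ from $G$ by deleting some edges that have a red end. Put two faces of $G$ in the same class if they lie in the same face of $H$. If the classes can be merged into one, then $H$ has a blue coloring.
\end{lemma}

\emph{Proof.} We use induction on $|E(H)|$. If there is only one class, $H$ is a forest. Color each tree from a root outwards. The earlier vertices within distance $2$ of a vertex lie in the closed neighborhood of its parent, which has at most three blue vertices. So three colors suffice.

If $H$ has a bridge $sb$ with $s$ red, delete it and use induction; the classes do not change. Then permute the colors in the component of $b$ so that $b$, if blue, differs from the other neighbors of $s$. So assume there is no such bridge. Then every hinge has degree $2$ in $H$.

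Let $X,Y$ be the first classes merged. Deleting edges between $X$ and $Y$ performs this merge, so the resulting graph has a blue coloring. Under $(m_1)$ we delete the edge with two red ends and lose no constraint. Assume that $(m_1)$ does not apply to $X,Y$. Under $(m_4)$ we delete an edge at the hinge. Its two neighbors are blue, hence adjacent in $H$, and again nothing is lost.

Any two edges between $X$ and $Y$ form an edge cut of $H$. After deleting them we may permute the colors on either side. Under $(m_2)$, delete one edge at each hinge. Two vertices on one side must then avoid at most one color each, and some permutation achieves this.

Under $(m_3)$ we may assume that $v$ is not an $XY$-hinge, so $xv\in E(H)$. Let $a$ be the other neighbor of $q$ in $H$, and let $w$ be the third neighbor of $v$. Delete $qx$ and $vb$. Then $a,b$ lie on one side and $x,w$ on the other. We need $b$ to differ from $x,w$, and $a$ to differ from $x$, as far as these vertices are blue. Permute so that $b$ differs from $x,w$. If $a$ has the color of $b$ we are done. Otherwise exchange, if necessary, the two colors not used on $b$. \eop

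We turn to the red part. Along with a partial red-blue coloring we keep a family of pairwise disjoint faces, called \emph{caps}. A cap has two adjacent red vertices, its \emph{feet}. Each of its other vertices is blue and has a red neighbor. A \emph{chain} is a red path $r_1\ldots r_m$, $m\ge2$, on a face $f$ such that
\begin{itemize}
\item $\{r_1,r_2\},\{r_3,r_4\},\ldots$ are the pairs of feet of caps other than $f$, and $r_m$ is not a foot if $m$ is odd;
\item the vertex of $f$ before $r_1$ is blue, and the one after $r_m$ is not red;
\item if $m\ge4$, the other face at $r_2r_3$ is not a $5$-face.
\end{itemize}
A foot lies in at most one chain. The coloring is \emph{good} if every red facial $4$-path lies in a chain. We allow one exception: a red $4$-path that contains no foot and lies on a $6$-face whose other two vertices are blue.

\begin{lemma}\label{red}
If all vertices are colored and the coloring is good, then the red square is $4$-colorable.
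\end{lemma}

\emph{Proof.} Start with the red vertices and the edges of $G$ between them. For each path $abc$ with $a,c$ red and nonadjacent, draw an edge $ac$, a \emph{chord at $b$}, close to the path in the face containing it. This draws the red square. Two edges cross only if they are chords at the two middle vertices of a red facial $4$-path, drawn in its face.

Consider a chain $r_1\ldots r_m$ on $f$ with $m\ge4$. For $1<i<m$, let $b_i$ be the blue neighbor of $r_i$, and let $p_i$ be the neighbor of $b_i$ outside its cap. Then $p_i$ is not an inner vertex of any chain, since the only blue neighbor of such a vertex is on its own cap. Also $p_i\ne r_1$, since $b_i$ is not on $f$. Finally $p_2\ne p_3$, since the face through $p_2b_2r_2r_3b_3p_3$ is not a $5$-face.

If $m=4$, put $j=3$. Otherwise choose $j\in\{m-2,m-1\}$ with $j\ge4$ and $j\not\equiv0\pmod3$. Delete the chords at $r_2,\ldots,r_j$. Doing so for all these chains removes every crossing that comes from a chain. If $p_2,p_3$ are both red, then $r_2,r_3$ now have degree $3$, and their edges to $p_2,p_3$ leave the chain on the same side. So we can add an edge $p_2p_3$ alongside $p_2r_2r_3p_3$. Now contract each path $r_1\ldots r_j$ to a vertex. No loop arises.

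If there is an exceptional path $z_1z_2z_3z_4$, delete the two chords in its $6$-face and identify $z_1,z_4$ across that face. No other face of $G$ contains both vertices, so they were joined neither by a chord nor by an edge $p_2p_3$.

The resulting graph is planar and loopless, so it has a $4$-coloring. It remains to color each path $r_1\ldots r_j$. Let $\delta$ be the color of its contracted vertex. It is not the color of $r_{j+1}$ or of any of $p_2,\ldots,p_j$. Give $\delta$ to $r_1$ and to those of $r_j,r_{j-3},\ldots$ that have index at least $4$. Color the remaining $r_i$ in decreasing order with the other three colors. Each must avoid $p_i$ and at most one of $r_{i+1},r_{i+2}$, except for $r_2$ when $r_4$ does not have color $\delta$. In that case give $r_2,r_3$ the two colors different from $\delta$ and from the color of $r_4$. One of the two ways to do so works, because $p_2,p_3$ do not have the same color. \eop

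\section{Decomposing the vertex set of a patch}

A \emph{patch} is an induced subgraph $\Gamma\ne G$ consisting of a cycle, its \emph{rim}, and everything on one side of it. The faces on that side are \emph{inner}. The other faces that meet $\Gamma$ \emph{surround} it. A vertex $s$ of degree $2$ in $\Gamma$ is a \emph{terminal}, and $s^*$ denotes its neighbor outside $\Gamma$.

Let $v$ be a terminal and $f$ the inner face containing it. If $\Gamma$ is not a cycle, $f$ meets the rim in disjoint paths, each with at least one edge. Delete their edges and inner vertices. The remaining components are the \emph{pieces of $\Gamma$ at $v$}. (A cycle has no pieces.) Each piece is a patch, surrounded by $f$ and by faces that surround $\Gamma$. It meets $f$ in a path, whose ends we call the \emph{ends} of the piece. Its terminals are its ends and the terminals of $\Gamma$ that it contains. If a piece is a cycle, its ends are adjacent.

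\begin{theorem}\label{t1}
Suppose no triangle of $G$ shares an edge with a face of length at most $4$. Let $G$ have a good partial coloring and a partition of its faces into classes. Let $\Gamma$ be a patch disjoint from all caps. Let $v$ be a terminal, called the \emph{entry}, with neighbors $y,w$ in $\Gamma$. Assume:
\begin{itemize}
\item[$(c_1)$] The entry and the vertices of degree $3$ in $\Gamma$ are uncolored. The other terminals are blue, except that if $\Gamma$ is a cycle, one of them is red and has three blue neighbors. For every terminal $s$, the vertex $s^*$ is colored.
\item[$(c_2)$] Every $5$-face with exactly four vertices in $\Gamma$ contains $v$.
\item[$(c_3)$] Let $yvv^*s$ and $wvv^*s's''$ be facial walks. One of $v^*,s$ is blue. Either one of $v^*,s',s''$ is blue, or $v^*$ is the last vertex of a chain of even order on the face through $wvv^*$.
\item[$(c_4)$] Either all surrounding faces are in one class $K$, and we call $\Gamma$ \emph{free}; or all but one of them, $f_0$, are in $K$, and we call $\Gamma$ \emph{tied}. In the tied case let $K'$ be the class of $f_0$. Then there is a $KK'$-hinge, $f_0\cap\Gamma$ is a path $vy\ldots x$ (possibly $x=y$), $x^*$ is blue or a $KK'$-hinge, and $v^*$ is blue or equal to $x^*$.
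\end{itemize}
Then we can color the rest of $\Gamma$, possibly making red some blue terminals $s$ for which $s^*$ is blue, and choose new caps in $\Gamma$, so that:
\begin{itemize}
\item[$(i)$] the coloring is good;
\item[$(ii)$] all faces that meet $\Gamma$ can be merged into one class;
\item[$(iii)$] if $\Gamma$ is free and no piece at $v$ is a cycle through $y$ or $w$, then $v$ is red.
\end{itemize}
\end{theorem}

Condition $(c_3)$ says that a red path arriving at $v^*$ may continue to $v$, provided $w$ becomes blue. In a tied patch we must also find a way to merge $K$ and $K'$, usually a second hinge.

\medskip

\emph{Proof of Theorem \ref{t1}.} We use induction on $|V(\Gamma)|$. Let $f$ be the inner face at $v$. First consider each piece that is a cycle. If it has a vertex with three blue neighbors, make one such vertex red. Otherwise color its ends red, declare it a cap, and merge it with $f$ by $(m_1)$. Below, ``cap'' and ``foot'' refer to new caps. The other pieces are \emph{ordinary}.

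In each case we shall color $v$ and \emph{open $f$ towards} $y$ or $w$. This means that we traverse $f$ from $v$ in that direction and, in each ordinary piece, take the first end as its entry and color the last end blue. We then apply induction to the ordinary pieces, from the last to the first. Except for one situation in Case 3, which is checked directly, the following will be evident.
\begin{itemize}
\item[$(*)$] Each maximal sequence of consecutive feet on $f$ is preceded by a blue vertex. If it is followed by a red vertex, the vertex after that is blue.
\end{itemize}

\step{Claim 1.} \emph{Given $(*)$, every foot lies in a chain on $f$. Every ordinary piece satisfies $(c_1)$ and $(c_2)$ when its turn comes. It satisfies $(c_3)$ if its entry is preceded on $f$ by a blue vertex or a foot.}

\smallskip

If feet of two caps are adjacent, the surrounding face at that edge contains them and a terminal of $\Gamma$ from each cap. By $(c_2)$ it is not a $5$-face. This proves the first statement. The order of the induction gives $(c_1)$. For $(c_2)$, the face $f$ contains the entry, and a $5$-face surrounding $\Gamma$ cannot have four vertices in $\Gamma-v$. If an entry follows a foot, then on one face that foot ends a chain, and on the other it is next to a blue vertex of its cap. This gives $(c_3)$ and proves Claim 1.

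\smallskip

Two remarks will be used without mention. First, a foot has a blue neighbor on its cap, so a red facial $4$-path not on $f$ cannot have a foot as a middle vertex. Thus $(i)$ need only be checked at new red vertices that are not feet. Second, treating one piece does not spoil $(c_3)$ for another. Indeed, the first blue vertex on each walk that we use for $(c_3)$ is outside the pieces treated earlier, or is a terminal $s$ of one of them with $s^*$ red.

\step{Claim 2.} \emph{Suppose that, after opening $f$, the coloring is good, all faces surrounding $\Gamma$ are in $K$, and the ordinary pieces satisfy $(c_1)$--$(c_3)$. Suppose also that $f\in K$, or there is a cap, or $v$ is the only vertex of $f$ that we have made red. Then $(i)$ and $(ii)$ can be achieved.}

\smallskip

Once $f\in K$, all ordinary pieces are free and induction applies. So let $f$ be in a class $F\ne K$. If there is a cap, its feet are two $KF$-hinges. Otherwise $v$ is a $KF$-hinge, and if $\Gamma$ is a cycle its red terminal is another. In these cases we use $(m_2)$.

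In the remaining case the last piece is tied, with $f$ as $f_0$. For each end $s$ of this piece, $s^*$ is blue or equal to $v$. So $(c_4)$ holds, unless the entry is adjacent to $v$ and the last end is not. In that event there is only one piece, and we open $f$ in the opposite direction instead. If both ends are adjacent to $v$, the walk along $f$ serves as the first walk in $(c_3)$, since the last end is blue. Induction on the last piece merges $F$ with $K$. This proves Claim 2.

\step{Case 1: $\Gamma$ is free.}

Color $v$ blue if $y$ or $w$ is a foot, and red otherwise. This gives $(iii)$. Open $f$ towards $y$. If $v$ is red, then $w$ is blue and $y$ is not red, so the coloring is good by $(c_3)$. If moreover $y$ is an entry, the walks $yvw$ and $yvv^*s$ show that it satisfies $(c_3)$. Apply Claim 2.

\smallskip

From now on $\Gamma$ is tied. Note that $f$ meets $f_0$ only in the edge $vy$, and that $v,x$ are the only terminals on $f_0$.

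\step{Case 2: $y$ is a terminal, that is, $y=x$.}

If $v^*$ is red, then $f_0$ is the triangle $v^*vx$. Rule $(m_4)$ merges $K,K'$, and Case 1 applies. So let $v^*$ be blue. Color $v$ red and open $f$ towards $y$. We merge $K,K'$ as follows, and then apply Claim 2.

If $x^*$ is red, apply $(m_3)$ to $x^*,x,v,v^*$. If $x^*$ is blue and there is a cap, its feet merge $f$ with $K$, and $v$ becomes a second $KK'$-hinge. If $x^*$ is blue and there is no cap, make $x$ red. Then $(m_1)$ merges $f$ with $K'$, and again $v$ is a second hinge. Here $w,v^*,x^*$ are blue. So $vx$ extends to a longer red path only through the red terminal of a cycle, and then to a $3$-path. For the same reason an entry adjacent to $x$ satisfies $(c_3)$.

\step{Case 3: $y$ is a foot.}

Let $g$ be its cap and $c$ the other foot. Then $x$ is the blue neighbor of $y$ on $g$, and no other piece meets $f_0$. Open $f$ towards $w$, so that $g$ comes last.

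Suppose there is another piece. Color $v$ blue. The proof of Claim 2 applies to the pieces other than $g$, with $c$ as the hinge in place of $v$. It merges $f$ with $K$, and then $y$ is a second $KK'$-hinge.

Suppose $g$ is the only piece. Color $v$ red. Then $(m_1)$ at $vy$ merges $f$ with $K'$, and $v$ is a second $KK'$-hinge. If $w\ne c$, then $w,x$ and the neighbors of $c$ other than $y$ are blue, so the coloring is good by $(c_3)$. If $w=c$, then $f$ is a triangle. Hence $f_0$ is not a $4$-face, so $v^*\ne x^*$ and $v^*$ is blue. The red triangle $f$ then has only blue neighbors.

\step{Case 4: $y$ is neither a terminal nor a foot, and there is a cap.}

Color $v$ blue and open $f$ towards $y$. The feet of a cap merge $f$ with $K$. The first piece has entry $y$ and satisfies $(c_4)$ with the same $f_0$ and $x$. The other ordinary pieces are free. Apply induction.

\step{Case 5: $y$ is not a terminal, there is no cap, and $v^*$ is red.}

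Color $v$ red. Then $(m_1)$ at $vv^*$ merges $K,K'$, and we continue as in Case~1.

\step{Case 6: $y$ is not a terminal, there is no cap, and $v^*$ is blue.}

Here we open two faces; see Figure \ref{fig}. Color $v$ red and open $f$ towards $w$, but leave both ends $u,y$ of the last piece $B$ uncolored. Let $z$ and $t$ be the neighbors of $y$ in $B$, with $z$ on $f$ and $t$ on $f_0$. Color $z$ blue (possibly $z=u$). Any entry adjacent to $v$ other than $y$ now satisfies $(c_3)$, because $v^*$ and $z$ are blue.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,p/.style={circle,fill,inner sep=1.4pt}]
\node[p,label=left:$v^*$] (vs) at (-1.2,0) {};
\node[p,label=below left:$v$] (v) at (0,0) {};
\node[p,label=left:$w$] (w) at (0.6,-0.9) {};
\node[p,label=below:$y$] (y) at (0.9,0.8) {};
\node[p,label=left:$t$] (t) at (0.4,1.8) {};
\node[p,label=below:$z$] (z) at (2.1,0.8) {};
\node[p,label=below right:$u$] (u) at (3,0) {};
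\node[p,label=above right:$c$] (c) at (2.7,1.8) {};
\draw (vs)--(v)--(y)--(z)--(u) (v)--(w) (y)--(t) (z)--(c);
\draw[dashed] (w) to[out=-20,in=-100] (u);
\draw[dashed] (t) to[out=50,in=130] (c);
\draw[dashed] (c) to[out=0,in=10,looseness=1.8] (u);
\node at (-0.5,0.9) {$f_0$};
\node at (1.5,-0.3) {$f$};
\node at (1.5,1.6) {$h$};
\node at (3.1,0.9) {$Z$};
\end{tikzpicture}
\caption{Case 6 when $Z$ is special. Dashed curves are paths.}\label{fig}
\end{figure}

Let $h$ be the inner face of $B$ at $y$. We divide the pieces of $B$ at $y$ into caps and ordinary pieces as before, with one exception. If $z\ne u$, then $z$ is an end of a piece $Z$, and $Z$ contains the path of $f$ from $z$ to $u$. If $Z$ is a cycle, this path is a single edge. We then call $Z$ \emph{special}, treat it neither as a cap nor as ordinary, and color red both $u$ and the other end $c$ of $Z$. Claim 1 will apply with $B,y,h$ in place of $\Gamma,v,f$.

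If $y$ becomes red, then $(m_1)$ at $vy$ makes $v$ a second $KK'$-hinge, so $f$ and $f_0$ join $K$.

\step{Subcase 6.1: $t$ is not a foot.}

Color $y$ red, color $u$ blue if it is still uncolored, and open $h$ towards $t$. If $t$ is an entry, the walks $tyz$ and $tyvv^*$ give $(c_3)$. If there is no special piece, apply Claim 2 to $B$. Otherwise $(m_3)$, applied to $y,z,c$ and the next vertex of $h$, merges $h$ with $K$. Then the hinges $u,c$ merge $Z$ with $K$, and the ordinary pieces are free.

\step{Subcase 6.2: $t$ is a foot, and $c$, if it exists, is not adjacent to a foot.}

Color $y$ red and open $h$ towards $z$. If $Z$ exists and is ordinary, its entry is $u$ instead of $z$. Condition $(c_2)$ still holds, since $h$ has two vertices $y,t$ outside $Z$. Rule $(m_1)$ at $yt$ merges $h$ with $K$. If $Z$ is special, the hinges $u,c$ merge it with $K$. The ordinary pieces are free.

\step{Subcase 6.3: $t$ is a foot, and $c$ exists and is adjacent to a foot.}

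Color $y$ blue and open $h$ towards $t$. The edge from $c$ to a foot merges $h$ with $K$ by $(m_1)$. Now $t$ is a second $KK'$-hinge, so $f_0$ joins $K$. Next $(m_3)$, applied to $c,z,u$ and the next vertex of $Z$, merges $Z$ with $K$. Finally the hinges $u,v$ merge $f$ with $K$. The ordinary pieces are free.

\medskip

Before applying induction in these subcases we must check the red facial paths through $v,y,u,c$. Recall that $v^*,z$ are blue. On $f$ and $Z$ such a path lies within $\{u,v,y\}$ or $\{u,c\}$. On $h$ it lies in a chain or within $\{y,c\}$. On $f_0$ it lies within $\{v,y,t\}$: if $t$ is red, it is an end of a cycle piece, whose next vertex on $f_0$ is blue.

For the remaining faces, let $c'$ be the neighbor of $c$ on $h$ other than $z$. Unless $Z$ is a triangle, the path lies within $\{v,u\}$ or $\{c',c\}$. If $Z$ is a triangle, then $f,h$ have length at least $5$. So $u^*$ is blue, $c'\ne y$, and a path through $u$ or $c$ lies within $\{c',c,u\}$. Thus the coloring is good. The same blue vertices give $(c_3)$ when $c'$ is an entry in Subcase 6.2.

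After $B$ has been treated, the other pieces of $\Gamma$ are free. This completes Case 6 and the proof. \eop

\section{Wegner's conjecture}

It remains to find a patch with which to begin.

\begin{theorem}\label{t2}
If $G$ is a planar graph of maximum degree at most $3$, then $G^2$ is $7$-colorable.
\end{theorem}

\emph{Proof of Theorem \ref{t2}.} Let $G$ be a counterexample with as few vertices as possible. It is connected and has at least eight vertices.

\claim{Claim (1): $G$ is cubic and $3$-connected.}

A vertex of degree at most $2$ has at most six neighbors in $G^2$. We could delete it, make its neighbors adjacent, and color it last. So $G$ is cubic, and it suffices to exclude edge cuts of size at most $2$.

Let a smallest such cut consist of $x_1x_2$ and possibly $y_1y_2$, with $x_i,y_i$ in the side $G_i$. Its ends are distinct. Color the square of $G_i$, after joining $x_i$ to $y_i$ if the latter exists. Extend this to the ends on the other side so that all ends differ and no color is repeated in the closed neighborhood of $x_i$ or $y_i$. At most five colors are forbidden at each step. After a permutation the two colorings agree on the ends, and together they color $G^2$.

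\claim{Claim (2): No triangle shares an edge with a face of length at most $4$.}

Adjacent triangles are excluded by Claim (1). Suppose $abc$ and $bcde$ are faces. Delete $b,c$, join $a$ to $d$ and $e$, and color the square of this graph. Each of $b,c$ has at most six neighbors in $G^2$, so the coloring extends.

\medskip

Theorem \ref{t1} is now available. Each time we have used it to color all of $G$, we make blue vertices with three blue neighbors red, one at a time, until there are none. This preserves goodness and all merges, so Lemmas \ref{blue} and \ref{red} apply. By Lemma \ref{red}, a blue coloring of $G$ is then a contradiction.

\claim{Claim (3): Every face has length at least $5$.}

Suppose a face $g$ of length at most $4$ contains the path $aqb$. Let $v$ be the third neighbor of $q$. Color $q$ red and $a,b$ blue. Let $H$ be $G$ without the edges at $q$, and define the classes from $H$. The patch $G-q$ with entry $v$ is free and satisfies $(c_1)$--$(c_3)$.

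Suppose a piece at $v$ is a cycle through a neighbor $c$ of $v$. Its vertices other than its ends are among $a,b$. If it contains both, it is a $4$-face and $g$ is an adjacent triangle. If it contains only $a$, say, it is a triangle adjacent to the $4$-face $qacv$. Both contradict Claim (2).

So Theorem \ref{t1} makes $v$ red, and Lemma \ref{blue} gives a blue coloring of $H$. As $a,b$ have distance at most $2$ in $H$, this is a blue coloring of $G$.

\claim{Claim (4): Every $3$-edge-cut has a side that is a single vertex.}

Otherwise let the cut be $x_1x_2,y_1y_2,z_1z_2$, with $x_i,y_i,z_i$ in the side $G_i$. The six ends are distinct by Claim (1), and each side has more than three vertices by Claim (3). For $i=1,2$, add to $G_i$ the three cut edges, join their other ends in a triangle, and color the square of this smaller graph. If the six ends receive six colors both times, we combine the colorings as in Claim (1).

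So we may assume that in the first coloring $x_1,y_1$ have color $1$, the vertex $z_1$ has color $1$ or $2$, and $x_2,y_2,z_2$ have colors $3,4,5$. Contract $G_1$ in $G$ to a vertex. Color the square of the result so that this vertex has color $1$ and $x_2,y_2,z_2$ have colors $3,4,5$. If $z_1$ has color $2$, permute $2,6,7$ in the first coloring so that $z_1$ differs from the two neighbors of $z_2$ in $G_2$. The colorings now combine to a coloring of $G^2$. This proves Claim (4).

\medskip

By Wernicke's theorem, a $5$-face $g$ shares an edge $ab$ with a face $h$ of length $5$ or $6$. Let $C$ be the cycle $(g\cup h)-ab$, and put $G'=G-V(C)$. By Claim (4), three pairwise adjacent faces have a common vertex. So any other face that meets $C$ does so in a single edge, or in a $3$-path with middle vertex $a$ or $b$. The rest of that face is a path in $G'$ with at least two vertices.

Call the neighbors of $C$ in $G'$ \emph{legs}. The paths just described join consecutive legs. Hence $G'$ is connected and there are six or seven distinct legs. No cycle of $G'$ has three consecutive legs. Otherwise both faces at the edge from the middle leg to $C$ would have three vertices on $C$, and some vertex would be adjacent to both $a$ and $b$.

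By Claims (1) and (4), each side of a bridge of $G'$ has at least three legs, and a part between two bridges with just one leg is a single vertex. So either $G'$ is $2$-connected, and we put $\Gamma=G'$, or it consists of two $2$-connected graphs $\Gamma,\Gamma'$ joined by a path with one or two edges. In the latter case we choose $\Gamma$ to have exactly three legs. They are consecutive, since a bridge of $G'$ lies on only two faces of $G$. The graphs $\Gamma$ and $\Gamma'$ are patches, and neither is a cycle. As $\Gamma$ contains three consecutive legs, it has a leg $v$ such that $v^*$ is adjacent to $a$ or $b$, say $a$.

No piece of $\Gamma$ at $v$ is a cycle. Such a piece would contain three consecutive terminals of $\Gamma$, which is impossible if $\Gamma=G'$. Otherwise $\Gamma$ has just four terminals, so only three edges would leave the rest of $\Gamma$. By Claim (4) that rest would be $v$ alone, and $v$ would lie on a triangle.

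Color $a,b$ blue and the rest of $C$ red. Color all legs except $v$ blue. If $\Gamma'$ exists, color the fourth terminal of $\Gamma$ blue, and take the terminal of $\Gamma'$ that is not a leg as its entry. This coloring is good, with the exceptional path on $h$ if $h$ has length $6$. Let $H=G-E(C)$ define the classes. All faces that meet $C$ are in one class, so the patches are free. These faces have at least two vertices on $C$, which gives $(c_2)$. Condition $(c_3)$ holds at $v$, since one walk reaches $a$ and the other reaches the next leg. It is trivial for $\Gamma'$.

Apply Theorem \ref{t1} to $\Gamma'$, if it exists, and then to $\Gamma$. By $(iii)$, $v$ is red. Lemma \ref{blue} gives a blue coloring of $H$, and any conflict in $G^2$ involves $a$ or $b$. The blue neighbors of $b$ in $G^2$ are $a$ and two legs. Those of $a$ are $b$ and one leg, because $v$ is red. Recoloring first $b$ and then $a$ gives a blue coloring of $G$, a contradiction. \eop

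\end{document}
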